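# The Kato square root problem for rough metrics, without a T(b) argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandara solved the Kato square root problem for rough Riemannian metrics, on functions and on forms, by reduction to quadratic estimates for smooth metrics. Those estimates rest on the local T(b) argument. We give a direct proof that assumes no Kato-type theorem, not even on $\mathbb R^n$. The T(b) argument is replaced by Pythagoras' theorem for nested spaces of local solutions. The proof also removes two curvature hypotheses from the theorem on forms.

## 1. Results

Let $M$ be a smooth $n$-manifold. A *rough metric* $g$ is a measurable Riemannian metric that, near each point, is comparable almost everywhere to the Euclidean metric of a chart. Two metrics are *$C$-close* if their norms differ by at most a factor $C$ almost everywhere. They are *uniformly close* if this holds for some $C$.

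Let $\Lambda=\bigoplus\Lambda^j$ be the bundle of complex forms. Let $d$ be the distributional exterior derivative on $L^2(\Lambda,g)$, with maximal domain, and let $\delta=d^*$. Smooth forms are dense in that domain, by partition of unity and mollification, so this is the operator used in [B]. A *coefficient* is a bounded measurable bundle endomorphism.

Our only geometric hypothesis is the following.

**(U)** There are a constant $K$ and countably many smooth charts $\psi_i$ from $U_i\subset M$ onto $(0,4)^n$ such that:

- in each chart, $g$ is $K$-close to the Euclidean metric;
- no point lies in more than $K$ of the $U_i$;
- the sets $\psi_i^{-1}((1,3)^n)$ cover $M$.

**Theorem 1.** *Assume* (U), *and let $\kappa>0$.*

**(a)** *Let $S:L^2(\Lambda^0)\to L^2(\Lambda^0\oplus\Lambda^1)$ be $Su=u+du$, with domain $W^{1,2}(M)$. Let $a$ and $A$ be coefficients on $\Lambda^0$ and $\Lambda^0\oplus\Lambda^1$, with $\operatorname{Re}a\ge\kappa$ and $\operatorname{Re}\langle ASu,Su\rangle\ge\kappa\|Su\|^2$ for all $u\in W^{1,2}(M)$. Then*
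$$\operatorname{Dom}\sqrt{aS^*AS}=W^{1,2}(M),\qquad \|\sqrt{aS^*AS}\,u\|\simeq\|u\|+\|du\|.$$

**(b)** *Let $A$ be a coefficient on $\Lambda$ with $\operatorname{Re}A\ge\kappa$. Let $D_A=d+A^{-1}\delta A$ and $0\ne\beta\in\mathbb C$. Then $\operatorname{Dom}\sqrt{D_A^2+|\beta|^2}=\operatorname{Dom}D_A$, and*
$$\big\|\sqrt{D_A^2+|\beta|^2}\,u\big\|\simeq\|D_Au\|+\|u\|\simeq\|du\|+\|\delta Au\|+\|u\|.$$

**(c)** *In cases* (a) *and* (b) *respectively, put*
$$\Gamma=\begin{pmatrix}0&0\\S&0\end{pmatrix},\quad B_1=\begin{pmatrix}a&0\\0&0\end{pmatrix},\quad B_2=\begin{pmatrix}0&0\\0&A\end{pmatrix};$$
$$\Gamma=\begin{pmatrix}d&0\\\beta&-d\end{pmatrix},\quad B_1^{-1}=B_2=\begin{pmatrix}A&0\\0&A\end{pmatrix}.$$
*Then $\Pi=\Gamma+B_1\Gamma^*B_2$ satisfies the quadratic estimate*
$$\int_0^\infty\|t\Pi(1+t^2\Pi^2)^{-1}u\|^2\,\frac{dt}t\simeq\|u\|^2,\qquad u\in\overline{\operatorname{Ran}\Pi}.\tag{Q}$$

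The constants depend only on $n,K,\kappa,\beta$ and the bounds of the coefficients.

**Corollary 2.** *These conclusions hold for every rough metric on a compact manifold. They also hold for every rough metric uniformly close to a smooth complete metric with positive injectivity radius and Ricci curvature bounded below.*

### Previous results

The Euclidean problem was solved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [AHLMT]. Axelsson, Keith and McIntosh [AKM] treated forms and smooth compact manifolds.

Corollary 2 contains Bandara's main results [B, Corollary 4.6, Theorems 4.8 and 4.9]. In the noncompact case he assumes $|\mathrm{Ric}|\le\eta$. (Corollary 4.6 omits the absolute value, but the theorem it invokes and the paper's closing paragraph include it.) For forms he also assumes a lower bound on the Weitzenböck curvature endomorphism. His proof absorbs the metric into the coefficients and then quotes the smooth case from [BM] and [BT].

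For functions, Auscher, Morris and Rosén [AMR] removed the upper Ricci bound by localising to the Euclidean quadratic estimate. The simplest proof of that estimate known to us is by Auscher, Axelsson and McIntosh [AAM]. It uses:

1. off-diagonal resolvent bounds;
2. Littlewood–Paley theory and a principal part approximation;
3. test functions with a small parameter;
4. a decomposition of the space of matrices into sectors;
5. a stopping-time construction and its iteration.

This scheme remains in use in recent work such as [BR].

### What is new

The main contribution is the proof. It uses none of these five steps, no extension of coefficients from charts to $\mathbb R^n$, and no reduction to a smooth metric. It has three parts.

- A Hilbert space lemma gives piecewise solutions with prescribed dyadic means and square-summable increments (§2).
- Poincaré's inequality turns this into approximation by solutions (§3).
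- One Caccioppoli estimate gives the square function bound (§4).

Section 5 deduces the theorem by standard operator theory. To our knowledge, Corollary 2 for forms is also new without the upper Ricci and Weitzenböck bounds. Section 6 recovers the other results of [B].

Beyond textbook tools, Theorem 1 uses only two abstract facts, stated in §5, which [B] also quotes. The noncompact part of Corollary 2 uses harmonic coordinates, as the earlier proofs do.

The idea of attaching scale-monotone matrices to spaces of local solutions comes from quantitative homogenization, as does the multiscale Poincaré argument in §3. See Armstrong, Kuusi and Mourrat [ArKM] and Armstrong and Kuusi [ArK]. Lemma 4 is an analogue of Dorronsoro's theorem [D], with solutions in place of affine functions.

## 2. A dyadic lemma

Let $Q_0\subset\mathbb R^n$ be a cube, $\mathcal D_k$ its open dyadic subcubes of generation $k$, and $\mathcal D=\bigcup_{k\ge0}\mathcal D_k$. Write $\operatorname{av}_Qf$ for the mean on $Q$ and $\|f\|_Q$ for the $L^2(Q)$ norm. Put $E_kf=\sum_{Q\in\mathcal D_k}(\operatorname{av}_Qf)1_Q$.

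We recall the dyadic Carleson embedding. If $\alpha_Q\ge0$ and $\sum_{Q\subset Q'}\alpha_Q\le N|Q'|$ for all $Q'\in\mathcal D$, then
$$\sum_Q\alpha_Q|\operatorname{av}_Qf|^2\le4N\|f\|^2.\tag{1}$$
Indeed, group the cubes with $|\operatorname{av}_Qf|^2>s$ under the maximal ones. Their $\alpha_Q$ sum to at most $N|\{\sup_k|E_kf|^2>s\}|$. Integrate in $s$ and apply Doob's inequality.

**Lemma 3.** *For $Q\in\mathcal D$, let $\mathcal N(Q)$ be a closed subspace of $L^2(Q;\mathbb C^N)$. Suppose that:*

1. *restriction maps $\mathcal N(Q)$ into $\mathcal N(Q')$ whenever $Q'\subset Q$;*
2. *each $\xi\in\mathbb C^N$ is the mean of some $e\in\mathcal N(Q)$ with $\|e\|_Q^2\le C_0|\xi|^2|Q|$.*

*Put $\mathcal N_k=\bigoplus_{Q\in\mathcal D_k}\mathcal N(Q)$. Then for each $f\in L^2(Q_0;\mathbb C^N)$ there are $e_k\in\mathcal N_k$ with*
$$E_ke_k=E_kf,\qquad\sum_{k\ge0}\|e_{k+1}-e_k\|^2\le18NC_0^2\|f\|^2.$$

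*Proof.* Let $P_k$ be the orthogonal projection onto $\mathcal N_k$. It acts separately on each cube of $\mathcal D_k$. By hypothesis 1, the $P_k$ increase with $k$.

Regard vectors as constant functions. For $Q\in\mathcal D_k$, define a matrix by $m_Q\xi=\operatorname{av}_QP_k\xi$. With $e$ as in hypothesis 2,
$$|\xi|^2|Q|=\langle e,P_k\xi\rangle_Q\le(C_0|Q|)^{1/2}|\xi|\,\|P_k\xi\|_Q.$$
Hence $\langle m_Q\xi,\xi\rangle=\|P_k\xi\|_Q^2/|Q|\ge|\xi|^2/C_0$. We may therefore set
$$\lambda_k=\sum_{Q\in\mathcal D_k}(m_Q^{-1}\operatorname{av}_Qf)\,1_Q,\qquad e_k=P_k\lambda_k.$$
Then $E_ke_k=E_kf$, $|\lambda_k|\le C_0|E_kf|$ and $\|e_k\|\le C_0\|f\|$.

Put $s_k=e_{k+1}-e_k$ and $\rho_k=(P_{k+1}-P_k)\lambda_k$. Since $s_k\in\mathcal N_{k+1}$ and $E_ks_k=0$,
$$\langle s_k,e_k+\rho_k\rangle=\langle s_k,P_{k+1}\lambda_k\rangle=\langle s_k,\lambda_k\rangle=0.$$
Consequently
$$\|e_{k+1}\|^2-\|e_k\|^2=\|s_k\|^2-2\operatorname{Re}\langle s_k,\rho_k\rangle\ge\tfrac12\|s_k\|^2-2\|\rho_k\|^2.\tag{2}$$

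Let $\xi_1,\dots,\xi_N$ be an orthonormal basis. For $Q\in\mathcal D_k$, put $\alpha_Q=\sum_i\|(P_{k+1}-P_k)\xi_i\|_Q^2$. The projections $P_{k+1}-P_k$ are mutually orthogonal, so for $Q'\in\mathcal D_j$,
$$\sum_{Q\subset Q'}\alpha_Q=\sum_i\sum_{k\ge j}\|(P_{k+1}-P_k)(\xi_i1_{Q'})\|^2\le N|Q'|.$$
By Cauchy–Schwarz and (1),
$$\sum_k\|\rho_k\|^2\le C_0^2\sum_Q\alpha_Q|\operatorname{av}_Qf|^2\le4NC_0^2\|f\|^2.$$
Now sum (2), whose left side telescopes. ∎

## 3. Approximation by solutions

In this section the metric is Euclidean, so forms are functions with values in $\mathbb C^N$, $N=2^n$. Suppose that $Q_0$ has side $\ell(Q_0)\le3$. Let $A$ be a coefficient on $Q_0$ with
$$\operatorname{Re}\langle Ad\varphi,d\varphi\rangle\gtrsim\|d\varphi\|^2,\qquad\varphi\in C_c^\infty(Q_0;\Lambda).\tag{3}$$
Call $e\in L^2(Q;\Lambda)$ a *solution in $Q$* if $de=0$ and $\delta(Ae)=0$ as distributions in $Q$. We write $cQ$ for the concentric cube of side $c\,\ell(Q)$.

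**Lemma 4.** *Let $f,df\in L^2(Q_0;\Lambda)$. For each $Q\in\mathcal D$ there are a solution $e_Q$ in $Q$ and forms $p_Q,r_Q$, with $p_Q,dp_Q,r_Q\in L^2(\mathbb R^n;\Lambda)$, such that*
$$f=e_Q+\ell(Q)\,dp_Q+r_Q\quad\text{on }\tfrac56Q,$$
$$\sum_{Q\in\mathcal D}\big(\|p_Q\|^2+\|r_Q\|^2\big)\lesssim\|f\|^2+\|df\|^2.$$

*Proof.* Let $\mathcal N(Q)$ be the space of solutions in $Q$. These spaces are closed and stable under restriction.

Let $V$ be the $L^2$ closure of $dC_c^\infty(Q;\Lambda)$. Its elements are closed forms of mean zero. Given a constant form $\xi$, Lax–Milgram and (3) give $v\in V$ with $A(\xi+v)\perp V$ and $\|v\|_Q^2\lesssim|\xi|^2|Q|$. Thus $\xi+v$ is a solution with mean $\xi$, and Lemma 3 applies. Take $e_k$ from that lemma, and let $s_k=e_{k+1}-e_k$.

Fix $Q\in\mathcal D_k$. Put $\ell=\ell(Q)$, $e_Q=e_k|_Q$ and $h=f-e_Q$. Since $E_mf=E_me_m$ and $E_js_j=0$, for $\varphi\in H^1(Q;\Lambda)$ and $m>k$ we have
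$$\langle h,E_m\varphi\rangle_Q=\langle e_m-e_k,E_m\varphi\rangle_Q=\sum_{j=k}^{m-1}\langle s_j,E_m(\varphi-E_j\varphi)\rangle_Q.$$
Poincaré's inequality gives $\|\varphi-E_j\varphi\|_Q\lesssim2^{k-j}\ell\|\nabla\varphi\|_Q$. Letting $m\to\infty$, we obtain
$$|\langle h,\varphi\rangle_Q|\lesssim b_Q\,\ell\|\nabla\varphi\|_Q,\qquad b_Q:=\sum_{j\ge k}2^{k-j}\|s_j\|_Q.\tag{4}$$
By Cauchy–Schwarz and Lemma 3,
$$\sum_Qb_Q^2\le2\sum_k\sum_{j\ge k}2^{k-j}\|s_j\|^2\lesssim\|f\|^2.$$

Take $\chi\in C_c^\infty(Q)$ equal to $1$ on $\frac56Q$, by rescaling a fixed bump function. Give $H^1(\mathbb R^n;\Lambda)$ the norm $\|\varphi\|+\ell\|\nabla\varphi\|$. By (4), both $\chi h$ and $\ell\,d\chi\wedge h$ have norm $\lesssim b_Q$ in its dual.

Let $J=(1-\ell^2\Delta)^{-1}$. By Plancherel, $J$ and $\ell\delta J$ map this dual to $L^2$, uniformly in $\ell$. We have $-\Delta=d\delta+\delta d$, $dJ=Jd$ and $d(\chi h)=d\chi\wedge h+\chi\,df$. Therefore $\chi h=\ell\,dp_Q+r_Q$, where
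$$p_Q=\ell\delta J(\chi h),\qquad r_Q=J(\chi h)+\ell\delta J\big(\ell\,d\chi\wedge h+\ell\chi\,df\big).$$
Thus $\|p_Q\|+\|r_Q\|\lesssim b_Q+\ell\|df\|_Q$. Square and sum over $Q$. ∎

## 4. The square function estimate

Return to $(M,g)$ satisfying (U), and let $\partial$ be either $d$ or $\delta$. Call a coefficient $A$ on $\Lambda$ *elliptic for $\partial$* if there are $c,C,\ell_*>0$ such that
$$\operatorname{Re}\langle A\partial u,\partial u\rangle\ge c\|\partial u\|^2-C\|u\|^2,\qquad u\in\operatorname{Dom}\partial,$$
and the last term can be omitted when $u$ has compact support in a cube of side at most $\ell_*$ in a chart of (U). Any coefficient with $\operatorname{Re}A\ge c$ is elliptic.

For small $t>0$ and $f\in L^2$, Lax–Milgram gives a unique $w_t\in\operatorname{Dom}\partial$ with
$$w_t=t\partial^*A(f-t\partial w_t),\qquad\text{and}\qquad\|w_t\|+\|t\partial w_t\|\lesssim\|f\|.\tag{5}$$

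**Proposition 5.** *If $A$ is elliptic for $\partial$, there is $t_0>0$ such that*
$$\int_0^{t_0}\|w_t\|^2\,\frac{dt}t\lesssim\|f\|^2+\|\partial f\|^2,\qquad f\in\operatorname{Dom}\partial.$$

*Proof.* **Coordinates.** If $\partial=d$, represent a form $u$ in a chart by its coordinate expression. If $\partial=\delta$, use the coordinate expression of $\pm{\star}u$, where $\star$ is the Hodge star of $g$. The formula $\delta=\pm{\star}^{-1}d\,\star$ is only integration by parts and needs no regularity of $g$. So, with signs chosen degree by degree, $\partial$ becomes the Euclidean $d$ in both cases. Any $\varphi$ with compact support in the chart and $\varphi,d\varphi\in L^2$ represents an element of $\operatorname{Dom}\partial$.

The pairings $\langle u,v\rangle$ and $\langle Au,v\rangle$ become Euclidean pairings $\langle Gu,v\rangle$ and $\langle A'u,v\rangle$. Uniformly over the charts, $G$ is Hermitian and comparable to the identity, and $A'$ is bounded and satisfies (3) on cubes of side at most $\ell_*$.

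**Cubes.** We use the classical one-third trick. Let $\mathcal G_k$ consist of the dyadic subcubes of generation $k$ of the cubes $\tau+(0,3)^n$, $\tau\in\{0,1\}^n$, in all the charts. They have side $\ell_k=3\cdot2^{-k}$ and overlap at most $2^nK$ times.

The sets $\ell_k\mathbb Z$ and $1+\ell_k\mathbb Z$ are at distance $\ell_k/3$. So every real number is at distance at least $\ell_k/6$ from one of them. Hence the closures of the cubes $\frac23Q$, $Q\in\mathcal G_k$, cover $M$.

Fix $k_0\ge0$ with $\ell_{k_0}\le\ell_*$. Apply Lemma 4 to $f$ and $A'$ in each cube of $\mathcal G_{k_0}$. By bounded overlap, the numbers $\gamma_k=\sum_{Q\in\mathcal G_k}(\|p_Q\|^2+\|r_Q\|^2)$ satisfy
$$\sum_{k\ge k_0}\gamma_k\lesssim\|f\|^2+\|\partial f\|^2.\tag{6}$$

**Caccioppoli estimate.** Let $Q\in\mathcal G_k$ with $k\ge k_0$, and let $t\le\ell_k$ be small enough for (5). Write
$$w=w_t,\qquad p=(\ell_k/t)p_Q,\qquad r=r_Q,\qquad z=w-p.$$
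On $\frac56Q$ we have $f-t\,dw=e_Q+r-t\,dz$.

Choose $\eta\in C_c^\infty(\frac56Q)$ with $0\le\eta\le1$, $\eta=1$ on $\frac23Q$ and $|\nabla\eta|\lesssim1/\ell_k$. Put $X=t\,d(\eta z)$ and $Y=t\,d\eta\wedge z$. Then
$$\eta\,t\,dz=X-Y,\qquad t\,d(\eta^2z)=\eta(X+Y).$$
Test (5) against $\eta^2z$. The solution $e_Q$ contributes nothing, as one sees by mollifying $\eta^2z$. We get
$$\langle G\eta w,\ \eta w-\eta p\rangle=\langle A'(\eta r-X+Y),\ X+Y\rangle.$$
Move $\langle A'X,X\rangle$ to the left and take real parts. Since $\operatorname{Re}\langle A'X,X\rangle\gtrsim\|X\|^2$, Young's inequality gives
$$\|\eta w\|^2+\|X\|^2\lesssim\|p\|^2+\|r\|^2+\|Y\|^2.$$
Also $\|Y\|\lesssim(t/\ell_k)\|w\|_Q+\|p\|$. Therefore
$$\|w_t\|_{\frac23Q}^2\lesssim(\ell_k/t)^2\big(\|p_Q\|^2+\|r_Q\|^2\big)+(t/\ell_k)^2\|w_t\|_Q^2.$$

**Absorption.** Summing over $Q\in\mathcal G_k$ gives
$$\|w_t\|^2\lesssim(\ell_k/t)^2\gamma_k+(t/\ell_k)^2\|w_t\|^2.$$
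Fix a small $\varepsilon>0$. For $\varepsilon\ell_{k+1}<t\le\varepsilon\ell_k$ the last term can be absorbed, so $\|w_t\|^2\lesssim\gamma_k$. Each of these intervals has $dt/t$-measure $\log2$. The proposition follows from (6), with $t_0=\varepsilon\ell_{k_0}$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Let $\Gamma$ be a closed, densely defined operator on a Hilbert space $\mathcal H$, with $\operatorname{Ran}\Gamma\subset\operatorname{Ker}\Gamma$. Let $B_1,B_2$ be bounded, with $\operatorname{Re}\langle B_iu,u\rangle\gtrsim\|u\|^2$ on $\operatorname{Ran}\Gamma^*$ and $\operatorname{Ran}\Gamma$ respectively. Assume that $\Gamma B_1B_2\Gamma=0$ on $\operatorname{Dom}\Gamma$ and $\Gamma^*B_2B_1\Gamma^*=0$ on $\operatorname{Dom}\Gamma^*$. Both triples in Theorem 1(c) qualify, since there $B_1B_2=B_2B_1$ is $0$ or $1$. Put
$$\Gamma_B^*=B_1\Gamma^*B_2,\qquad\Pi=\Gamma+\Gamma_B^*,\qquad R_t=(1+t^2\Pi^2)^{-1},\qquad\Psi_t=t\Pi R_t.$$
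We quote two facts that hold in this abstract setting.

**(O1)** [AKM, Propositions 2.2 and 2.5, and §4]. The operator $\Pi$ is bisectorial, so $R_t$ and $\Psi_t$ are uniformly bounded. The operator $\Gamma_B^*$ is closed and vanishes on its range. There is a topological splitting
$$\mathcal H=(\operatorname{Ker}\Gamma\cap\operatorname{Ker}\Gamma_B^*)\oplus\overline{\operatorname{Ran}\Gamma}\oplus\overline{\operatorname{Ran}\Gamma_B^*}.$$
The adjoint $\Pi^*$ is built in the same way from $(\Gamma^*,B_2^*,B_1^*)$.

**(O2)** [Mc; ADM; AKM, §§2 and 4]. Suppose that $\int_0^\infty\|\Psi_tu\|^2\,dt/t\lesssim\|u\|^2$ on $\mathcal H$, and likewise for $\Pi^*$. Then (Q) holds, $\operatorname{Dom}\sqrt{\Pi^2}=\operatorname{Dom}\Pi$, and
$$\|\sqrt{\Pi^2}\,u\|\simeq\|\Pi u\|\simeq\|\Gamma u\|+\|\Gamma_B^*u\|.$$

### Proof of Theorem 1

Let $(T,B)$ be $(\Gamma,B_2)$ or $(\Gamma^*,B_1)$, and let $f\in\operatorname{Ran}T$. Consider decompositions
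$$f=e+tTp+r,\qquad p\in\operatorname{Dom}T,\quad Be\in\operatorname{Dom}T^*.$$
Call $t\|T^*Be\|+\|p\|+\|r\|$ the *cost* of such a decomposition.

**Step 1: the cost controls $\Psi_t$.** Let $\pi$ and $\pi'$ be the projections in (O1) onto $\overline{\operatorname{Ran}\Gamma}$ and $\overline{\operatorname{Ran}\Gamma_B^*}$. Then $\Pi\pi=\Gamma_B^*$ on $\operatorname{Dom}\Gamma_B^*$, and $\Pi\pi'=\Gamma$ on $\operatorname{Dom}\Gamma$.

If $T=\Gamma$, then $f=\pi e+t\Pi\pi'p+\pi r$. Hence
$$\Psi_tf=R_t\,t\Gamma_B^*e+(1-R_t)\pi'p+\Psi_t\pi r.$$

If $T=\Gamma^*$, Lax–Milgram gives $p'\in\overline{\operatorname{Ran}\Gamma}$ with $B_2p'-p\perp\operatorname{Ran}\Gamma$ and $\|p'\|\lesssim\|p\|$. Thus $B_1\Gamma^*p=\Gamma_B^*p'$. This also shows that $B_1\operatorname{Ran}\Gamma^*=\operatorname{Ran}\Gamma_B^*$. As before,
$$\Psi_tB_1f=R_t\,t\Gamma B_1e+(1-R_t)\pi p'+\Psi_t\pi'B_1r.$$

In each case the norm of the right side is at most a constant times the cost.

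**Step 2: decompositions whose cost $c_t$ satisfies $\int_0^\infty c_t^2\,dt/t\lesssim\|f\|^2$.**

First, $f=Tu$ for some $u$ with $\|u\|\lesssim\|f\|$. For $T=\Gamma$ in case (a), this holds because $S$ is bounded below. For $T=\Gamma$ in case (b), the equation $\Gamma f=0$ gives $f=\Gamma(f_2/\beta,0)$. The closed range theorem then gives the claim for $\Gamma^*$. Taking $p=u/t$ and $e=r=0$ costs $\lesssim\|f\|/t$, which suffices for $t\ge t_0$.

For $t<t_0$, write $T=T_0+Z$, where $T_0$ contains the derivatives and $Z$ is the bounded zero-order part. We claim that there is $p=p_t$ such that $e=f-tT_0p$ satisfies
$$tT_0^*Be=p,\qquad\|e\|\lesssim\|f\|,\qquad\int_0^{t_0}\|p_t\|^2\,\frac{dt}t\lesssim\|f\|^2.\tag{7}$$
With $r=-tZp$, the cost is then $\lesssim\|p_t\|+t\|f\|$, as required. In each of the following cases, (7) follows from (5) and Proposition 5.

- *Case (b).* Here $T_0=\operatorname{diag}(\partial,-\partial)$, and the coefficient $A$ or $A^{-1}$ is elliptic. Since $Tf=0$, we have $\|T_0f\|\lesssim\|f\|$. Solve (5) for the two components of $f$, obtaining $w_t$ and $w_t'$. Take $p=(w_t,-w_t')$.

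- *Case (a), $T=\Gamma^*$.* Here $f=(v,0)$ with $v$ a function, so $\delta v=0$. Solve (5) for $v$, with $\partial=\delta$ and the scalar coefficient $a$. Take $p=(0,w_t^1)$, where $w_t^1$ is the part of $w_t$ of degree one.

- *Case (a), $T=\Gamma$.* Here $f=(0,u+du)$, and $\|d(u+du)\|\le\|f\|$. Extend $A$ by the identity in degrees at least two. For functions $v$, the hypothesis and Young's inequality give
$$\operatorname{Re}\langle A\,dv,dv\rangle\ge\tfrac\kappa2\|dv\|^2-C\|v\|^2.$$
If $v$ has compact support in a cube of side $\ell$, then $\|v\|\lesssim\ell\|dv\|$. So the extended $A$ is elliptic for $d$. Solve (5) for $u+du$ and take $p=(w_t^0,0)$, where $w_t^0$ is the part of degree zero.

**Step 3: conclusion.** The operator $\Psi_t$ vanishes on the first summand in (O1). Steps 1 and 2 give the upper quadratic estimate on the other two. Step 1 is abstract, and the hypotheses on $a$ and $A$ are preserved under taking adjoints. So the same argument applies to $\Pi^*$, and (O2) gives (c).

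In the two cases,
$$\Pi^2=\operatorname{diag}(aS^*AS,\ SaS^*A),\qquad\Pi^2=\operatorname{diag}(D_A^2+|\beta|^2,\ D_A^2+|\beta|^2).$$
Applying (O2) to vectors $(u,0)$ gives (a) and (b). ∎

### Proof of Corollary 2

On a compact manifold, (U) follows by taking a finite subcover.

Condition (U) passes to uniformly close metrics, so in the second case we may assume that $g$ is the smooth metric. By Anderson and Cheeger [AC, Theorem 0.3], there is $\rho>0$ such that every ball $B(x,\rho)$ carries a smooth chart in which $g$ is $2$-close to the Euclidean metric. By completeness, the image contains the Euclidean ball of radius $\rho/2$ about the image of $x$.

Restrict to a concentric cube of fixed size and rescale it to $(0,4)^n$. The preimage of $(1,3)^n$ contains $B(x,c\rho)$, where $c=c(n)>0$. Let $x$ run through a maximal $c\rho$-separated set. These preimages then cover $M$. The balls $B(x,c\rho/2)$ are disjoint, so Bishop–Gromov volume comparison bounds the overlap of the charts. ∎

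## 6. The other results of [B]

Nothing in this section is used above.

**Transfer of quadratic estimates.** Suppose that $\Gamma=\Phi\Gamma'\Phi^{-1}$ for an isomorphism $\Phi$ of Hilbert spaces, not necessarily isometric. Then
$$\Phi^{-1}\Pi\Phi=\Gamma'+\big(\Phi^{-1}B_1(\Phi^*)^{-1}\big)\,\Gamma'^*\,\big(\Phi^*B_2\Phi\big),$$
and (Q) is invariant under similarity. This gives the transfer theorems of [B, §§4–5]. One takes for $\Phi$ the identity between the $L^2$ spaces of two uniformly close metrics, or the pullback by a locally bi-Lipschitz homeomorphism, with the pulled-back metric. This is Bandara's own argument, and we claim nothing new for it.

**Zero injectivity radius.** The cones of [B, §6] can be replaced by conformal bumps.

**Proposition 6.** *Let $n\ge2$ and $C>1$.*

1. *There is a smooth metric on $\mathbb R^n$, $C$-close to the Euclidean one, with injectivity radius zero.*
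2. *For any continuous metric $g$ on $M$ and any $x_0\in M$, there is a continuous metric $C$-close to $g$ that is smooth on $M\setminus\{x_0\}$ and has injectivity radius zero there.*

*Proof.* Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\phi(0)>0$. For $\sigma>0$, give $\mathbb R^n$ the metric $(1+\sigma\phi)^2dx^2$.

For $R\ge2$, the segment between the points $(\pm R,0,\dots,0)$ has length $2R+c$, with $c>0$ independent of $R$. The broken line through $(0,2,0,\dots,0)$ misses the unit ball. Its length $2\sqrt{R^2+4}$ is smaller than $2R+c$ when $R$ is large. So a minimising geodesic between the two points leaves the axis, and its image under $(x_1,x')\mapsto(x_1,-x')$ is a second one. Both lie in $B(0,2R)$.

Place rescaled copies of this ball, with small parameters $\sigma_j\to0$, in disjoint Euclidean balls whose radii tend to zero. This produces arbitrarily short pairs of distinct geodesics with common endpoints.

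For part 1, let the balls tend to infinity. For part 2, first patch constant-coefficient metrics with a partition of unity, to get a smooth metric $\sqrt C$-close to $g$ and flat near $x_0$. Then let the balls avoid $x_0$ and converge to it. Continuity at $x_0$ follows from $\sigma_j\to0$. ∎

The metric in part 2 is continuous, so it induces the topology of $M$ and its unit-speed geodesics are locally Lipschitz in charts. Both new metrics satisfy (U) whenever the original one does, so Theorem 1 then applies to them. This recovers [B, Theorems 6.7 and 6.10].

## References

[AAM] P. Auscher, A. Axelsson, A. McIntosh, *On a quadratic estimate related to the Kato conjecture and boundary value problems*, Contemp. Math. 505 (2010), 105–129; arXiv:0810.3071.

[AC] M. Anderson, J. Cheeger, *$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below*, J. Differential Geom. 35 (1992), 265–281.

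[ADM] D. Albrecht, X. Duong, A. McIntosh, *Operator theory and harmonic analysis*, Proc. Centre Math. Appl. Austral. Nat. Univ. 34 (1996), 77–136.

[AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002), 633–654.

[AKM] A. Axelsson, S. Keith, A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006), 455–497.

[AMR] P. Auscher, A. J. Morris, A. Rosén, *Quadratic estimates for degenerate elliptic systems on manifolds with lower Ricci curvature bounds and boundary value problems*, arXiv:2209.11529.

[ArK] S. Armstrong, T. Kuusi, *Renormalization group and elliptic homogenization in high contrast*, arXiv:2405.10732.

[ArKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *The additive structure of elliptic homogenization*, Invent. Math. 208 (2017), 999–1154.

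[B] L. Bandara, *Rough metrics on manifolds and quadratic estimates*, arXiv:1402.2030. Numbering follows the arXiv text.

[BM] L. Bandara, A. McIntosh, *The Kato square root problem on vector bundles with generalised bounded geometry*, J. Geom. Anal. 26 (2016), 428–462.

[BR] G. Brocchi, A. Rosén, *Global quadratic estimates for degenerate elliptic operators on cylinders*, arXiv:2607.14902.

[BT] L. Bandara, *Geometry and the Kato square root problem*, PhD thesis, Australian National University, 2013.

[D] J. R. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985), 21–31.

[Mc] A. McIntosh, *Operators which have an $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210–231.
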